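\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{titlesec}
\titleformat*{\subsection}{\normalsize\itshape}

\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{Zthm}[equation]{Zelmanov Prime Theorem}
\newtheorem{Mthm}[equation]{Medvedev PI Theorem}
\newtheorem{thm}{Theorem}
\newtheorem*{citehomology}{Theorem \ref{homology}}
\newtheorem*{citeclassification}{Theorem \ref{classification}}
\newtheorem*{citeinjectivity}{Theorem \ref{injectivity}}
\newtheorem*{citegrowth}{Theorem \ref{growth}}
\numberwithin{equation}{section}

\newcommand{\K}{\mathbb{K}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\hsl}{\widehat{\mathfrak{sl}}_2}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
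\newcommand{\End}{\mathrm{End}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\bSL}{\mathbf{SL}}
\newcommand{\bPSL}{\mathbf{PSL}}

\title{Finiteness Properties and\\ Smooth Representations of $\hsl(J)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent{\bf Abstract:} We study the centrally extended Tits-Kantor-Koecher Lie algebra $\hsl(J)$ of a unital Jordan algebra $J$ in characteristic zero.

In Part A, we construct explicit cohomology classes for the free Jordan algebra $J(D)$. They show that, for every $D\geq 2$, the finitely presented Lie algebra $\hsl(J(D))$ is not of type $FP_3$. Lau and Mathieu had shown that it is not of type $FP_\infty$ for $D\geq 3$.

In Part B, we find all finitely generated augmented Jordan algebras whose smooth modules form a generalized highest weight category. They are those whose completion is $\K$ or $\K[[t]]$.

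In Part C, we prove that every Jordan algebra embeds in its envelope $\cU_3(J)$, which answers a question of Lau and Mathieu. We also show that the Kashuba-Mathieu formula for $\dim J_n(2)$ fails in infinitely many degrees, with an exponentially large error. No proof depends on a computer calculation.
\end{small}

\section{Introduction}

Throughout, the ground field $\K$ has characteristic zero. A unital Jordan algebra $J$ gives rise to a Lie algebra $\hsl(J)$, the universal central extension of its Tits-Kantor-Koecher algebra \cite{AG}. Its representations were studied by Lau and Mathieu \cite{LM}, with special attention to the free unital Jordan algebra $J(D)=\K\oplus J_+(D)$ on $D$ generators.

Their paper reaches two conclusions about $J(D)$. The Lie algebra $\hsl(J(D))$ fails to be $FP_\infty$ when $D\geq 3$, and its smooth modules fail to form a generalized highest weight category when $D\geq 2$. Both proofs are indirect. Either property would imply the formula for $\dim J_n(2)$ proposed by Kashuba and Mathieu \cite{KM}, which Dotsenko and Hentzel \cite{DH} found by computer to be wrong for $n=19$. Our purpose is to replace both conclusions by sharp statements, proved directly.

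\medskip

Recall that a Lie algebra is of type $FP_n$ if the trivial module has a projective resolution whose terms of index at most $n$ are finitely generated. The argument of \cite{LM} leaves open the case $D=2$, and it produces no value of $n$ for which $FP_n$ fails. In Part A, we ask

\medskip
\centerline{\it For which $n$ is $\hsl(J(D))$ of type $FP_n$?}
\medskip

Write $L(n)$ for the simple $\fsl_2$-module of dimension $n+1$. The $\fsl_2$-module $H_k(\hsl(J_+(D)))$ is a sum of copies of $L(2k)$ when $D=1$, by Garland and Lepowsky \cite{GL}, and when $k\leq 2$, by \cite{KM}. The multiplicity of $L(2k)$ is always finite \cite[Lemma 11.4]{LM}. We show that, in all the remaining cases, the multiplicity of $L(2k-2)$ is infinite.

\begin{citehomology}
Let $D\geq 2$.
\begin{enumerate}
\item[(a)] For any $k\geq 3$ and any $d\geq 8k-4+\binom{k-2}{2}$, the component of degree $d$ of $H_k(\hsl(J_+(D)))$ contains $L(2k-2)$.
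\item[(b)] The Lie algebra $\hsl(J(D))$ is not of type $FP_3$.
\end{enumerate}
\end{citehomology}

This answers the question completely, since $\hsl(J(D))$ is finitely presented for all $D$ and is of type $FP_\infty$ for $D=1$ \cite[Theorem 4 and Proposition 5.3]{LM}.

\medskip

In Part B, $J$ is any finitely generated Jordan algebra with a given ideal $J_+$ of codimension one. Let $\Mod(\bSL_2(J))$ be the category of smooth $\hsl(J)$-modules, and let $\Mod(\bPSL_2(J))$ be the subcategory of those with even eigenvalues. The generalized highest weight (HW) categories of \cite{LM} are a variant of the categories of Cline, Parshall, and Scott \cite{CPS}. The definitions are recalled in Section \ref{smooth}.

\begin{citeclassification}
For a finitely generated augmented Jordan algebra $J$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Mod(\bSL_2(J))$ is a generalized HW category,
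\item[(b)] $\Mod(\bPSL_2(J))$ is a generalized HW category,
\item[(c)] $\Ext^2(L(0),L(2))=\Ext^3(L(0),L(4))=0$ in $\Mod(\bSL_2(J))$,
\item[(d)] the completion $\varprojlim J/J_+^n$ is isomorphic to $\K$ or to $\K[[t]]$.
\end{enumerate}
\end{citeclassification}

The special case $J=J(D)$ with $D\geq 2$ recovers the final result of \cite{LM}. The implication (d)$\Rightarrow$(a) is a translation of the BGG reciprocity of Bennett, Chari, and Manning \cite{BCM}, and our contribution is the converse. The closest earlier classification is due to Khoroshkin \cite[Section 4.4]{Kh}. It concerns graded modules over current algebras $\mathfrak g\otimes A$ with $A$ associative and supercommutative, where the polynomial ring in one variable is again the only nontrivial solution.

\medskip

Part C contains two further results. The first concerns the universal envelopes $\rho_n:J\to\cU_n(J)$ for dominant $J$-spaces of level $n$. The map $\rho_1$ is injective only when $J$ is special, while $\rho_2$ is always injective. Lau and Mathieu proved injectivity for $n\geq 4$ \cite[Theorem 2]{LM} and asked about $n=3$. Prime algebras had been considered in \cite[Remark 3.8]{LM0}.

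\begin{citeinjectivity}
The map $\rho_n$ is injective for every unital Jordan algebra $J$ and every $n\geq 2$.
\end{citeinjectivity}

Finally, let $a_n$ be the value of $\dim J_n(2)$ predicted in \cite{KM}. We show that the discrepancy found in \cite{DH} is not an isolated one.

\begin{citegrowth}
We have $\limsup_{n\to\infty}|a_n-\dim J_n(2)|^{1/n}\geq 2$.
\end{citegrowth}

\noindent{\it About the proofs:} Theorems \ref{homology} and \ref{growth} use nothing about free Jordan algebras beyond the Shirshov-Cohn description of $J(2)$. The basic $3$-cocycle comes from the volume form of a Heisenberg subalgebra of $\mathfrak{sp}_4$. It was suggested by the Garland-Lepowsky theorem for the affine algebra $C_2^{(1)}$. Theorem \ref{classification} combines Theorem \ref{homology} with the Ext-vanishing theorem of \cite{LM}. Theorem \ref{injectivity} depends on deep results of Zelmanov and Medvedev, so the request in \cite{LM} for an elementary proof of injectivity remains open.

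\vskip1cm
\centerline{\bf\Large PART A: The homology of $\hsl(J(D))$}

\section{The Lie algebra $\hsl(J)$}

\subsection{Conventions and notations}

Jordan algebras and their morphisms are unital. The Jordan product is written $a\circ b$, and juxtaposition is kept for associative products. We set $L_ab=a\circ b$ and $\partial_{a,b}=[L_a,L_b]$. Let $e,h,f$ be the standard basis of the matrix algebra $\fsl_2=\fsl_2(\K)$.

Let $\{J,J\}$ be the quotient of $\bigwedge^2J$ by the span of the elements $a\wedge a^2$. Write $\{a,b\}$ for the class of $a\wedge b$, and $X(a)$ for $X\otimes a\in\fsl_2\otimes J$. Then $\hsl(J)=(\fsl_2\otimes J)\oplus\{J,J\}$, with brackets
\begin{enumerate}
\item[(R1)] $[X(a),Y(b)]=[X,Y](a\circ b)+2\,\mathrm{tr}(XY)\{a,b\}$,
\item[(R2)] $[\{a,b\},X(c)]=X(\partial_{a,b}c)$,
\item[(R3)] $[\{a,b\},\{c,d\}]=\{\partial_{a,b}c,d\}+\{c,\partial_{a,b}d\}$.
\end{enumerate}
This perfect Lie algebra depends functorially on $J$. We have $\{1,a\}=0$, and we identify $\fsl_2$ with $\fsl_2\otimes1$. The word {\it eigenvalue} always refers to $h$. The eigenspace decomposition of $\fG=\hsl(J)$ is $\fG_{-2}\oplus\fG_0\oplus\fG_2$.

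When $J$ is {\it augmented}, that is, $J=\K\oplus J_+$ for a given ideal $J_+$, we have
$$\hsl(J)=\fsl_2\ltimes\hsl(J_+),\quad\hbox{where}\quad \hsl(J_+)=(\fsl_2\otimes J_+)\oplus\{J_+,J_+\}.$$
The grading $J(D)=\bigoplus_nJ_n(D)$ induces a grading of $\hsl(J_+(D))$ and of its homology, with finite dimensional components.

For cochains with trivial coefficients, the differential is
$$d\beta(g_0,\dots,g_l)=\sum_{i<j}(-1)^{i+j}\beta([g_i,g_j],g_0,\dots,\widehat{g_i},\dots,\widehat{g_j},\dots,g_l),$$
and an exterior product of $1$-cochains is evaluated as a determinant.

\subsection{A representation by block matrices}

Until Subsection \ref{proof1}, we take $J=J(2)$ and $\fu=\hsl(J_+)$. By the theorems of Shirshov and Cohn \cite[Chap.~I]{J68}, $J$ is the space of elements of the free associative algebra $\K\langle x,y\rangle$ fixed by the reversal of words, with $a\circ b=\frac12(ab+ba)$.

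Define a morphism $\phi:\K\langle x,y\rangle\to M_2(\K[s,t])$ by
$$\phi(x)=\begin{pmatrix}0&0\\0&s\end{pmatrix},\qquad \phi(y)=\begin{pmatrix}0&t\\t&0\end{pmatrix}.$$
The matrices whose $(1,1)$ entry is divisible by $t^2$ and whose off-diagonal entries are divisible by $t$ are closed under multiplication. So for $a\in J_+$, the symmetric matrix $\phi(a)$ has the form
$$\phi(a)=\begin{pmatrix}\gamma(a)t^2+O(t^3)&\alpha(a)t+O(t^2)\\ \alpha(a)t+O(t^2)&\epsilon(a)+O(t)\end{pmatrix},$$
with $\alpha(a),\gamma(a)\in\K[s]$ and $\epsilon(a)=\sum_{i\geq1}\epsilon_i(a)s^i\in s\K[s]$.

We have $XY+YX=\mathrm{tr}(XY)1$ for $X,Y\in\fsl_2$, and $4\partial_{a,b}c=[[a,b],c]$ in any associative algebra. Hence
$$\Phi(X(a))=\phi(a)\otimes X,\qquad \Phi(\{a,b\})=\tfrac14[\phi(a),\phi(b)]\otimes 1$$
defines a Lie algebra morphism from $\fu$ to $M_2(\K[s,t])\otimes M_2(\K)$. In block form,
$$\Phi(g)=\begin{pmatrix}Z(g)t^2+O(t^3)&P(g)t+O(t^2)\\ Q(g)t+O(t^2)&T(g)+O(t)\end{pmatrix},$$
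for some linear maps $Z,P,Q,T:\fu\to M_2(\K[s])$. Block multiplication gives
\begin{equation}\label{blocks}
\begin{aligned}
Z([g,g'])&=P(g)Q(g')-P(g')Q(g),\\
P([g,g'])&=P(g)T(g')-P(g')T(g),\\
T([g,g'])&=T(g)T(g')-T(g')T(g).
\end{aligned}
\end{equation}

On $X(a)$, we have $Z=\gamma(a)X$, $P=Q=\alpha(a)X$, and $T=\epsilon(a)X$. On $\{a,b\}$, we have $Z=T=0$ and $P=-Q$ is a scalar matrix, because $[\phi(a),\phi(b)]$ is skew-symmetric. In both cases,
\begin{equation}\label{entries}
Q_{12}=P_{12},\qquad Q_{22}=-P_{11},\qquad T_{22}=-T_{11}.
\end{equation}

\section{Explicit cocycles and the $FP_3$ condition}

\subsection{The cocycles $\Omega_{k,n}$}

We regard the matrix entries
$$p=P_{11},\qquad q=P_{12},\qquad r=Z_{12}$$
as $1$-cochains of $\fu$ with values in the commutative ring $\K[s]$, on which $\fu$ acts trivially. We also define scalar $1$-cochains $\eta_i$ and $\xi_i$ by $T_{11}=\sum_{i\geq1}\eta_is^i$ and $T_{12}=\sum_{i\geq1}\xi_is^i$. For $k\geq3$ and $n\geq0$, set
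$$\Omega_{k,n}=[s^n]\ p\wedge q\wedge r\wedge\xi_1\wedge\dots\wedge\xi_{k-3},$$
where $[s^n]$ denotes the coefficient of $s^n$. Since $\phi$ preserves the total degree, this $k$-cochain is supported on the chains of degree $n+4+\binom{k-2}{2}$.

\begin{lemma}\label{cocycle}
The cochain $\Omega_{k,n}$ is a cocycle. It satisfies $h.\Omega_{k,n}=-(2k-2)\Omega_{k,n}$ and $f.\Omega_{k,n}=0$.
\end{lemma}

\begin{proof}
Equations (\ref{blocks}) and (\ref{entries}) give
\begin{align*}
dp&=-p\wedge T_{11}-q\wedge T_{21}, & dr&=-2\,p\wedge q,\\
dq&=-p\wedge T_{12}+q\wedge T_{11}, & d\xi_i&=-2\textstyle\sum_{0<j<i}\eta_{i-j}\wedge\xi_j.
\end{align*}
Therefore
$$d(p\wedge q)=-p\wedge T_{11}\wedge q-p\wedge q\wedge T_{11}=0,$$
and $d(p\wedge q\wedge r)=p\wedge q\wedge dr=0$. Each term of $d(\xi_1\wedge\dots\wedge\xi_{k-3})$ contains some $\xi_j$ twice. Hence $\Omega_{k,n}$ is closed.

The cochain $p$ is supported on the eigenspace $\fu_0$, while $q$, $r$, and the $\xi_i$ are supported on $\fu_2$. This gives the eigenvalue of $\Omega_{k,n}$, and it shows that $f$ kills $q$, $r$, and the $\xi_i$. Lastly,
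$$(f.p)(e(a))=p(h(a))=\alpha(a)=q(e(a)),$$
so $f.p=q$. Since $q\wedge q=0$, we get $f.\Omega_{k,n}=0$.
\end{proof}

\subsection{A lemma on invariant forms}

The next lemma uses Newton's identities in the manner of \cite[Lemma 11.4]{LM}. The {\it kernel} of an alternating multilinear form $\beta$ is the space of all $b$ such that $\beta(b,-,\dots,-)=0$.

\begin{lemma}\label{kernel}
Let $\beta$ be an alternating $l$-linear form on $J_+$ such that
$$\sum_{\nu=1}^l\beta(b_1,\dots,x^ib_\nu+b_\nu x^i,\dots,b_l)=0$$
for all $i\geq1$ and $b_1,\dots,b_l\in J_+$. Then the kernel of $\beta$ contains $x^ibx^j+x^jbx^i$ for all $b\in J_+$, $i\geq 2l$, and $j\geq0$.
\end{lemma}

\begin{proof}
On $\K\langle x,y\rangle^{\otimes l}$, let $z_{2\nu-1}$ and $z_{2\nu}$ be the left and right multiplications by $x$ in the $\nu^{th}$ factor. These $2l$ operators commute. The subspace $J_+^{\otimes l}$ is stable under
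$$N_i=z_1^i+\dots+z_{2l}^i\quad\hbox{and}\quad\theta_{i,j}=z_1^iz_2^j+z_1^jz_2^i.$$
By hypothesis, the linear form $\beta$ vanishes on $N_i(J_+^{\otimes l})$ for $i\geq1$. The elementary symmetric functions $E_1,\dots,E_{2l}$ of the $z_\mu$ are polynomials without constant term in $N_1,\dots,N_{2l}$. So $\beta$ also vanishes on each $E_\mu(J_+^{\otimes l})$.

Both $z_1$ and $z_2$ are roots of $\prod_\mu(z-z_\mu)$. For $i\geq 2l$, it follows that
$$\theta_{i,j}=\sum_{\mu=1}^{2l}(-1)^{\mu-1}E_\mu\,\theta_{i-\mu,j}.$$
Thus $\beta$ vanishes on $\theta_{i,j}(J_+^{\otimes l})$, which is the assertion.
\end{proof}

\subsection{Nontriviality of the cocycles}

\begin{proposition}\label{nontrivial}
If $n\geq 8(k-1)$, then $\Omega_{k,n}$ is not a coboundary.
\end{proposition}

\begin{proof}
Set $l=k-1$ and $m=k-3$. Suppose that $\Omega_{k,n}=d\tilde\beta$, and define an alternating form on $J_+$ by $\beta(b_1,\dots,b_l)=\tilde\beta(e(b_1),\dots,e(b_l))$.

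\smallskip\noindent{\it Step 1.} The elements $e(b)$ commute with each other, and $[h(a),e(b)]=e(ab+ba)$. Evaluating $\Omega_{k,n}=d\tilde\beta$ at $(h(a),e(b_1),\dots,e(b_l))$, we obtain
\begin{multline}\label{key}
\sum_{\nu=1}^l\beta(b_1,\dots,ab_\nu+b_\nu a,\dots,b_l)\\
=-[s^n]\ \alpha(a)\,(\alpha\wedge\gamma\wedge\epsilon_1\wedge\dots\wedge\epsilon_m)(b_1,\dots,b_l).
\end{multline}
Since $\alpha(x^i)=0$, Lemma \ref{kernel} applies to $\beta$.

\smallskip\noindent{\it Step 2.} For $i\geq1$, set $u_i=x^iy+yx^i$ and $w_i=yx^iy$. Then
\begin{equation}\label{values}
\phi(u_i)=\begin{pmatrix}0&s^it\\s^it&0\end{pmatrix},\quad
\phi(w_i)=\begin{pmatrix}s^it^2&0\\0&0\end{pmatrix},\quad
\phi(x^i)=\begin{pmatrix}0&0\\0&s^i\end{pmatrix}.
\end{equation}
Expanding the products gives
$$u_iu_j+u_ju_i=2w_{i+j}+(x^iw_j+w_jx^i)+(x^jw_i+w_ix^j)+(x^iy^2x^j+x^jy^2x^i).$$
When $i,j\geq2l$, Lemma \ref{kernel} therefore shows that the kernel of $\beta$ contains both $u_j$ and $u_iu_j+u_ju_i-2w_{i+j}$.

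\smallskip\noindent{\it Step 3.} Write $n=c+c'$ with $c,c'\geq4l$, and $c=i+j$ with $i,j\geq2l$. Apply (\ref{key}) to
$$a=u_i\quad\hbox{and}\quad(b_1,\dots,b_l)=(u_j,w_{c'},x,x^2,\dots,x^m).$$
On the left side, the terms with $\nu\geq2$ vanish because $u_j$ is one of their arguments. On the right side, (\ref{values}) shows that the determinant is that of a diagonal matrix with entries $s^j,s^{c'},1,\dots,1$. Since $\alpha(u_i)=s^i$, we find
$$2\beta(w_c,w_{c'},x,\dots,x^m)=-1.$$
The same argument applies with $c$ and $c'$ exchanged, so also
$$2\beta(w_{c'},w_c,x,\dots,x^m)=-1.$$
This is impossible, because $\beta$ is alternating.
\end{proof}

\subsection{The $FP_3$ condition}\label{proof1}

\begin{thm}\label{homology}
Let $D\geq 2$.
\begin{enumerate}
\item[(a)] For any $k\geq 3$ and any $d\geq 8k-4+\binom{k-2}{2}$, the component of degree $d$ of $H_k(\hsl(J_+(D)))$ contains $L(2k-2)$.
\item[(b)] The Lie algebra $\hsl(J(D))$ is not of type $FP_3$.
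\end{enumerate}
\end{thm}

\noindent{\it Proof of (a).} The graded algebra $J(2)$ is a retract of $J(D)$. By functoriality, we may assume that $D=2$. Set $n=d-4-\binom{k-2}{2}$, so that $n\geq 8(k-1)$. By Proposition \ref{nontrivial}, the class of $\Omega_{k,n}$ is a nonzero vector in the dual of the component of degree $d$ of $H_k(\fu)$. This dual is a finite dimensional $\fsl_2$-module, and by Lemma \ref{cocycle} the vector generates a copy of $L(2k-2)$.

\smallskip\noindent{\it Proof of (b).} Set $\fG=\hsl(J(D))$ and $\fu=\hsl(J_+(D))$. The Hochschild-Serre spectral sequence converging to $H_*(\fG,L(4))$ has
$$E^2_{i,j}=H_i(\fsl_2)\otimes\big(H_j(\fu)\otimes L(4)\big)^{\fsl_2},$$
which is zero unless $i=0$ or $3$. Moreover $E^2_{3,1}=0$, since $L(4)$ does not occur in $\fu$. Hence $E^2_{0,3}$ embeds in $H_3(\fG,L(4))$. By Assertion (a), this space is infinite dimensional. If $\fG$ were of type $FP_3$, then $H_3(\fG,M)$ would be finite dimensional for every finite dimensional module $M$.\qed

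\bigskip\noindent{\bf Remark:} The cocycles $\Omega_{k,n}$ descend to any graded quotient of $J(2)$ through which $\phi$ factors, and they are nontrivial there because their pullbacks are. So the theorem also holds for the free algebra of rank $D\geq 2$ in any variety of Jordan algebras containing the symmetric $2\times2$ matrices.

\vskip1cm
\centerline{\bf\Large PART B: Smooth modules and highest weight categories}

\section{Classification of the generalized HW categories}\label{smooth}

In this section, $J$ is a finitely generated augmented Jordan algebra, and $J_+^n$ is the span of all products of $n$ elements of $J_+$.

\subsection{Smooth modules and good filtrations}

We recall what is needed from \cite[Parts B and C]{LM}. An $\hsl(J)$-module of at most countable dimension is {\it smooth} if each vector generates a finite dimensional module over some $\hsl(J/J_+^n)$. The category $\Mod(\bSL_2(J))$ of smooth modules is the direct sum of its even part $\Mod(\bPSL_2(J))$ and its odd part. All Ext groups are taken in this category.

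The simple objects are the $L(n)$, with $\hsl(J_+)$ acting by zero. Each has an injective envelope $I(n)$. The Weyl module $\Delta(n)$ is the largest $\fsl_2$-locally finite module generated by a vector of eigenvalue $n$ killed by $e(J)$ and $h(J_+)$. It is smooth and finite dimensional \cite[Theorem 7]{LM}. The {\it standard module} $\nabla(n)=\Delta(n)^*$ has socle $L(n)$, and its other composition factors are among $L(n-2),L(n-4),\dots$.

Filtrations of smooth modules are increasing, exhaustive, and indexed by $\mathbb Z_{\geq0}$. An {\it extended $\nabla(n)$-object} is a module with a filtration whose successive quotients are direct sums of copies of $\nabla(n)$. A filtration is {\it good} if each successive quotient is an extended $\nabla(n)$-object for some $n$. Either of our two categories is a {\it generalized HW category} exactly when all its modules $I(n)$ have good filtrations \cite[Section 9.1 and Lemma 8.3]{LM}.

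We use the following three facts.
\begin{enumerate}
\item[(F1)] In a generalized HW category, let $M$ have a good filtration. If $\Ext^j(L(0),M)=0$ for some $j\geq 0$, then $\Ext^k(L(0),M)=0$ for all $k\geq j$ \cite[Theorem 6(a)]{LM}.
\item[(F2)] $\Ext^k(L(0),L(m))=\varinjlim_n H^k(\hsl(J/J_+^n),\fsl_2,L(m))$ \cite[Lemma 13.4]{LM}.
\item[(F3)] For $J=J(D)$, the space $\Ext^k(L(0),L(m))$ is the graded dual of $\big(H_k(\hsl(J_+))\otimes L(m)\big)^{\fsl_2}$ \cite[Lemmas 13.4 and 13.5]{LM}.
\end{enumerate}

\subsection{An Ext-vanishing lemma}

\begin{lemma}\label{vanishing}
If $\Mod(\bPSL_2(J))$ is a generalized HW category, then
$$\Ext^k(L(0),L(2m))=0\quad\hbox{for all } k>m\geq0.$$
\end{lemma}

\begin{proof}
We use induction on $m$. As $\hsl(J)$ is perfect, $\Ext^1(L(0),L(0))=0$. Since $L(0)=\nabla(0)$, the case $m=0$ follows from (F1).

For $m>0$, we have $\Hom(L(0),\nabla(2m))=0$. By (F1), all the groups $\Ext^k(L(0),\nabla(2m))$ vanish. Hence
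$$\Ext^k(L(0),L(2m))\simeq\Ext^{k-1}(L(0),\nabla(2m)/L(2m)).$$
The module $\nabla(2m)/L(2m)$ has finite length, with composition factors $L(2j)$ for $j\leq m-1$. By induction, the right side is zero when $k-1>m-1$.
\end{proof}

\subsection{Formally free Jordan algebras}

We say that $J$ is {\it formally free of rank $D$} if some morphism of augmented algebras $J(D)\to J$ induces isomorphisms $J(D)/J_+(D)^n\simeq J/J_+^n$ for all $n$. In that case, $J$ and $J(D)$ have the same smooth modules. Being formally free of rank $0$ or $1$ means that the completion of $J$ is $\K$ or $\K[[t]]$.

\begin{lemma}\label{free}
If $\Ext^2(L(0),L(2))=0$, then $J$ is formally free.
\end{lemma}

\begin{proof}
Let $D=\dim J_+/J_+^2$, and map the generators of $J(D)$ to elements of $J_+$ lifting a basis of $J_+/J_+^2$. Fix $n\geq2$, and set $F=J(D)/J_+(D)^n$ and $\overline J=J/J_+^n$. The map $F\to\overline J$ is onto, and its kernel $R$ lies in $F_+^2$. Suppose that $R\neq0$.

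\smallskip\noindent{\it Step 1.} Since $F_+$ is nilpotent, some hyperplane $R'$ of $R$ contains $F_+\circ R$. Then $R'$ is an ideal. Set $E=F/R'$, and let $z$ span $R/R'$. We have
$$E/\K z=\overline J,\qquad E_+\circ z=0,\qquad z\in E_+^2,\qquad E_+^n=0.$$
For all $a\in E$ we have $\partial_{z,a}=0$, so $\{z,E\}$ is central in $\hsl(E)$. Set $\mathfrak E=\hsl(E)/\{z,E\}$. The kernel of $\mathfrak E\to\hsl(\overline J)$ is $\fsl_2\otimes z$. By (R1) and (R2), it is an abelian ideal, isomorphic to $L(2)$ as an $\hsl(\overline J)$-module. Choose an $\fsl_2$-equivariant linear section which is the identity on $\fsl_2$. It defines a class in $H^2(\hsl(\overline J),\fsl_2,L(2))$.

\smallskip\noindent{\it Step 2.} By (F2) and the hypothesis, this class becomes zero on $\hsl(J/J_+^N)$ for some $N\geq n$. So the projection $\hsl(J/J_+^N)\to\hsl(\overline J)$ lifts to a Lie algebra morphism into $\mathfrak E$ which is the identity on $\fsl_2$. By Schur's Lemma, the lift sends $X(a)$ to $X(\sigma(a))$ for some linear map $\sigma:J/J_+^N\to E$. By (R1), $\sigma$ is a morphism of Jordan algebras, and it lifts the projection onto $\overline J$.

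In particular, $\sigma$ maps $J_+/J_+^N$ into $E_+$. As $E_+^n=0$, it factors through a section $\overline J\to E$. Then $E_+=\sigma(\overline J_+)\oplus\K z$, and therefore $E_+^2\subseteq\sigma(\overline J_+)$. This contradicts $z\in E_+^2$. Hence $R=0$.
\end{proof}

\subsection{The polynomial algebra}

\begin{lemma}\label{rankone}
The category $\Mod(\bSL_2(\K[t]))$ is a generalized HW category.
\end{lemma}

\begin{proof}
Here $\hsl(J)=\fsl_2[t]$. Set $P(m)=U(\fsl_2[t])\otimes_{U(\fsl_2)}L(m)$, and let $W(m)$ be its largest quotient with eigenvalues at most $m$. Two results are known about these graded modules.
\begin{enumerate}
\item[(i)] There are graded submodules $P(m)=P_0\supset P_1\supset\cdots$ with zero intersection, such that $P_j/P_{j+1}$ is a direct sum of shifted copies of $W(m+2j)$ \cite[Theorem 1]{BCM}.
\item[(ii)] The ring $S=\K[z_1,\dots,z_n]^{S_n}$ acts on $W(n)$ by endomorphisms. This makes $W(n)$ a free graded $S$-module of finite rank, and $W(n)/S_+W(n)=\Delta(n)$. See \cite{CP} and \cite[Section 3]{BCM}.
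\end{enumerate}
These references work over $\mathbb C$. However, $P_j$ is necessarily the submodule generated by the eigenspaces of eigenvalue at least $m+2j$. Thus all the modules are defined over $\mathbb Q$, and both statements amount to equalities of graded dimensions. They therefore hold over $\K$.

Write $M^\vee$ for the graded dual of $M$. The module $P(m)^\vee$ is smooth. Each vector of a smooth module $X$ is killed by all elements of large degree in $U(\fsl_2[t])$, so Frobenius reciprocity gives
$$\Hom(X,P(m)^\vee)=\Hom_{\fsl_2}(X,L(m)).$$
Hence $P(m)^\vee=I(m)$. By (ii), the annihilators of the submodules $S_+^jW(n)$ filter $W(n)^\vee$ with quotients which are direct sums of copies of $\nabla(n)$. So any countable direct sum of copies of $W(n)^\vee$ is an extended $\nabla(n)$-object. By (i), the annihilators of the $P_j$ form a good filtration of $I(m)$.
\end{proof}

\subsection{The classification theorem}

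\begin{thm}\label{classification}
For a finitely generated augmented Jordan algebra $J$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\Mod(\bSL_2(J))$ is a generalized HW category,
\item[(b)] $\Mod(\bPSL_2(J))$ is a generalized HW category,
\item[(c)] $\Ext^2(L(0),L(2))=\Ext^3(L(0),L(4))=0$ in $\Mod(\bSL_2(J))$,
\item[(d)] the completion $\varprojlim J/J_+^n$ is isomorphic to $\K$ or to $\K[[t]]$.
\end{enumerate}
\end{thm}

\begin{proof}
The even modules form a direct summand of $\Mod(\bSL_2(J))$, so (a) implies (b). By Lemma \ref{vanishing}, (b) implies (c).

Assume (c). By Lemma \ref{free}, $J$ is formally free of some rank $D$. Then $\Ext^3(L(0),L(4))$ vanishes for $J(D)$ as well. By (F3), $L(4)$ does not occur in $H_3(\hsl(J_+(D)))$. Theorem \ref{homology}(a) forces $D\leq1$, which is (d).

Assume (d). If the completion is $\K$, the category is semisimple and $I(n)=\nabla(n)=L(n)$. Otherwise, Lemma \ref{rankone} applies. In both cases (a) holds.
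\end{proof}

\vskip1cm
\centerline{\bf\Large PART C: Envelopes and dimensions}

\section{Injectivity of the map $\rho_3:J\to\cU_3(J)$}

\subsection{Purely exceptional Jordan algebras}

The unital associative algebra $\cU_n(J)$ of \cite[Section 3.5]{LM} is generated by the image of a linear map $\rho=\rho_n$ on $J$. Its defining relations are $\rho(1)=n$,
$$[\rho(a),\rho(a^2)]=0,\qquad[[\rho(a),\rho(b)],\rho(c)]=4\rho(\partial_{a,b}c),$$
and the vanishing of the coefficient of $t^{n+1}$ in $\exp(-\sum_{i\geq1}\rho(a^i)t^i/i)$. If $X$ is an $\fsl_2$-locally finite $\hsl(J)$-module, then $\cU_n(J)$ acts on the $\fG_2$-invariant vectors of eigenvalue $n$ in $X$, with $\rho_n(a)$ acting as $h(a)$ \cite[Theorem 1]{LM}.

The algebra $\cU_1(J)$ is the unital special envelope of $J$. Borrowing a term from the theory of Jordan operator algebras, we call $J$ {\it purely exceptional} if $\cU_1(J)=0$, that is, if $J$ has no nonzero special quotient. Any Jordan algebra receiving a morphism from a purely exceptional one is purely exceptional. We will see that only these algebras cause any difficulty.

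Until Subsection \ref{proof3}, we assume that $\K$ is algebraically closed. Let $\A$ be the $27$-dimensional Albert algebra.

\begin{lemma}\label{kronecker}
A nonzero finite dimensional purely exceptional Jordan algebra $E$ is isomorphic to $\A\otimes C$ for some commutative associative algebra $C$.
\end{lemma}

\begin{proof}
The only exceptional simple Jordan algebra of finite dimension is $\A$, so the quotient of $E$ by its radical is a product of copies of $\A$. By the Wedderburn principal theorem \cite{Pe}, this product lifts to a subalgebra of $E$. The lift contains $1$, since the radical has no nonzero idempotent. Its diagonal is a copy of $\A$ with the same unit as $E$. Jacobson's Kronecker factorization theorem \cite{J54} states that a Jordan algebra with such a subalgebra is the tensor product of $\A$ with its center.
\end{proof}

\subsection{The theorems of Zelmanov and Medvedev}

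A Jordan algebra is {\it PI} if it satisfies an identity which is nonzero in the free special Jordan algebra. Recall that a Jordan algebra without nonzero nil ideals is nondegenerate, because the absolute zero divisors span a nil ideal \cite{ZSSS}. The next two results are proved in \cite{Z} and \cite{Me}.

\begin{Zthm}\label{zelmanov}
A prime nondegenerate Jordan algebra is special or is an Albert ring. In the second case, it embeds in $\A\otimes L$ for some field $L\supseteq\K$.
\end{Zthm}

\begin{Mthm}\label{medvedev}
For a finitely generated PI Jordan algebra, the universal multiplication envelope is an associative PI algebra.
\end{Mthm}

The following proof uses Amitsur's direct power argument from associative PI theory.

\begin{lemma}\label{PI}
Every purely exceptional Jordan algebra $J$ is PI.
\end{lemma}

\begin{proof}
We have $\dim J_n(2)\geq2^{n-1}$, whereas the dimension of the space of homogeneous polynomial maps $\A^2\to\A$ of degree $n$ grows polynomially. So some nonzero homogeneous $\pi\in J_+(2)$ is an identity of $\A$, and hence of every $\A\otimes L$.

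Let $J'$ be the algebra of all maps $J\times J\to J$. It contains $J$ as the constant maps, so it is purely exceptional. Let $c\in J'$ be the map $(a,b)\mapsto\pi(a,b)$. It is the value of $\pi$ at the two projections.

Suppose that $c$ is not nilpotent, and choose an ideal $\mathfrak p$ of $J'$ which is maximal among those containing no power of $c$. Every nonzero ideal of $J'/\mathfrak p$ contains all large powers of $c$, and these powers are nonzero. Thus $J'/\mathfrak p$ is prime and has no nonzero nil ideal. It is not special, so it satisfies $\pi=0$ by Theorem \ref{zelmanov}. Then $c\in\mathfrak p$, a contradiction.

Hence $J$ satisfies $\pi^N=0$ for some $N$. Since $\K\langle x,y\rangle$ is a domain, $\pi^N$ is nonzero there.
\end{proof}

\subsection{A lemma on associative algebras}

Call an associative algebra {\it module-finite} if it is a finite module over a finitely generated central subalgebra. Such an algebra is finitely presented. By Krull's intersection theorem, it is also residually finite dimensional, and so are its finitely generated modules.

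For a finitely generated associative algebra $\cM$, we use the following standard results, see \cite[Chap.~13]{MR} and \cite{Br}.
\begin{enumerate}
\item[(P1)] If $\cM$ is PI, its simple modules are finite dimensional and its Jacobson radical is nilpotent.
\item[(P2)] (Artin-Procesi) If $\cM$ satisfies the identities of $d\times d$ matrices and no nonzero quotient satisfies those of $(d-1)\times(d-1)$ matrices, then $\cM$ is a finite module over its center.
\item[(P3)] (Artin-Tate) If $\cM$ is a finite module over a central subalgebra, then it is module-finite.
\end{enumerate}

\begin{lemma}\label{associative}
Let $\cM$ be a finitely generated PI algebra. Assume that its finite dimensional quotients satisfy the identities of $M_d(\K)$, and that its finite dimensional simple modules all have dimension $d$. Then $\cM$ is module-finite.
\end{lemma}

\begin{proof}
Let $I$ be the intersection of the ideals of finite codimension, and set $\overline\cM=\cM/I$. This algebra satisfies the identities of $M_d(\K)$. By (P1), each of its nonzero quotients maps onto $M_d(\K)$. By (P2) and (P3), $\overline\cM$ is finite over a finitely generated central subalgebra $Z$. It remains to show that $I=0$.

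Suppose that $I\neq0$. By (P1), $I$ is nilpotent, so $I/I^2\neq0$. As $\overline\cM$ is finitely presented, $I$ is a finitely generated two-sided ideal. Thus $I/I^2$ is a finitely generated module over the module-finite algebra $\overline\cM\otimes\overline\cM^{\,op}$. It therefore has a nonzero finite dimensional quotient $I/I'$, where $I'$ is an ideal of $\cM$.

Let $g_1,\dots,g_r$ generate $\cM'=\cM/I'$, and let $Z'\subseteq\cM'$ be the inverse image of $Z$. The kernel $Z''$ of the linear map
$$Z'\to(I/I')^r,\qquad z\mapsto([z,g_1],\dots,[z,g_r])$$
is a central subalgebra of $\cM'$, of finite codimension in $Z'$. Since $\cM'$ is a finite left $Z'$-module, it is a finite $Z''$-module. By (P3), $\cM'$ is module-finite, hence residually finite dimensional. This gives $I\subseteq I'$, a contradiction.
\end{proof}

\begin{proposition}\label{residual}
A finitely generated purely exceptional Jordan algebra $J$ is residually finite dimensional.
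\end{proposition}

\begin{proof}
Let $x_1,\dots,x_D$ generate $J$, and let $\cM\subseteq\End(J)$ be the multiplication algebra. It is generated by the $L_{x_i}$ and the $L_{x_i\circ x_j}$, and it is PI by Lemma \ref{PI} and Theorem \ref{medvedev}.

\smallskip\noindent{\it Step 1.} Let $V\neq0$ be a finite dimensional $\cM$-module, and write $\lambda_a$ for the action of $L_a$. Then $V$ is a unital Jordan bimodule, so the split null extension $J\oplus V$ is a Jordan algebra, and
$$\lambda_{(b\circ c)\circ a}=\lambda_a\lambda_{b\circ c}+\lambda_b\lambda_{a\circ c}+\lambda_c\lambda_{a\circ b}-\lambda_b\lambda_a\lambda_c-\lambda_c\lambda_a\lambda_b.$$
Let $\mathfrak a$ be the space of all $a\in J$ with $\lambda_a=0$ and $\lambda_{a\circ x_i}=0$ for every $i$. It has finite codimension. For $a\in\mathfrak a$, the identity shows that $\{b\mid\lambda_{a\circ b}=0\}$ is a subalgebra, hence all of $J$. If we now take $b\in\mathfrak a$ and arbitrary $a,c\in J$, every term on the right side vanishes. Thus $b\circ c\in\mathfrak a$, and $\mathfrak a$ is an ideal.

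\smallskip\noindent{\it Step 2.} The Jordan algebra $E=(J/\mathfrak a)\oplus V$ is finite dimensional and purely exceptional. By Lemma \ref{kronecker}, $E\simeq\A\otimes C$, so its multiplication algebra is $\End(\A)\otimes C=M_{27}(C)$. Since $V\circ V=0$, this algebra has the same image in $\End(V)$ as $\cM$. Hence that image satisfies the identities of $M_{27}(\K)$, and $\dim V=27$ if $V$ is simple.

\smallskip\noindent{\it Step 3.} Any finite dimensional quotient of $\cM$ acts faithfully on itself, so Lemma \ref{associative} applies with $d=27$. Thus $\cM$ is module-finite, and the cyclic $\cM$-module $J=\cM.1$ is residually finite dimensional. Its submodules are exactly the ideals of $J$.
\end{proof}

\subsection{The injectivity theorem}\label{proof3}

The field $\K$ is again arbitrary of characteristic zero.

\begin{thm}\label{injectivity}
The map $\rho_n$ is injective for every unital Jordan algebra $J$ and every $n\geq 2$.
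\end{thm}

\begin{proof}
The algebra $\cU_2(J)$ acts on $J$ by $\rho_2(a)=2L_a$, which settles $n=2$. In view of \cite[Theorem 2]{LM}, only $n=3$ remains.

A $\cU_3$-module for $\overline\K\otimes J$ is also one for $J$, so we may assume that $\K$ is algebraically closed. An equality $\rho_3(a)=0$ follows from finitely many of the defining relations, so we may also assume that $J$ is finitely generated.

If $\cU_1(J)\neq0$, we argue as in \cite[Lemma 4.1]{LM}. The space $\cU_1(J)\otimes J$ is a $\cU_3(J)$-module, on which $\rho_3(a)$ acts as $\rho_1(a)\otimes1+1\otimes2L_a$. If this operator vanishes, then $L_a$ is a scalar and so $a\in\K$. The operator is then $3a$, whence $a=0$.

If $\cU_1(J)=0$, then by Proposition \ref{residual} and Lemma \ref{kronecker}, each nonzero element of $J$ survives in a quotient $\A\otimes C$. By functoriality, we may assume that $J=\A\otimes C$.

The Lie algebra $\fG=\hsl(\A)$ is simple of type $E_7$, and $\fG_0=\K h\oplus\mathfrak e_6$. In Bourbaki's numbering, the fundamental weight $\omega_2$ satisfies $\omega_2(h)=3$ \cite[Section 3.8]{LM}. Let $X$ be the simple $\fG$-module of highest weight $\omega_2$, and let $V$ be its space of $\fG_2$-invariants. On $V$, the element $h$ acts as $3$ and $\mathfrak e_6$ acts by its adjoint representation. Hence $\fG_0$ acts faithfully on $V$.

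The formulas $Y(a\otimes c)\mapsto Y(a)\otimes c$ and $\{a\otimes c,b\otimes c'\}\mapsto\{a,b\}\otimes cc'$ define a morphism $\hsl(\A\otimes C)\to\fG\otimes C$. Through its action on $X\otimes C$, the subspace $V\otimes C$ becomes a $\cU_3(\A\otimes C)$-module. The resulting map $\A\otimes C\to\End(V)\otimes C$ is the tensor product of an injective map with the identity of $C$. Thus $\rho_3$ is injective.
\end{proof}

\section{The dimension formula for $J(2)$}

For $D=2$, the integers $(a_n)_{n\geq1}$ of \cite[Conjecture 1]{KM} are determined by the formal identity
\begin{equation}\label{KMequation}
\mathrm{Res}_{t=0}\ \big(2zt^{-1}+1-2z-t\big)\prod_{n\geq1}\big((1-z^nt)(1-z^nt^{-1})\big)^{a_n}\,dt=0.
\end{equation}
The true dimensions are found by counting words up to reversal, which gives
\begin{equation}\label{hilbert}
\sum_{n\geq0}\dim J_n(2)\,z^n=\frac12\left(\frac1{1-2z}+\frac{1+2z}{1-2z^2}\right).
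\end{equation}

\begin{thm}\label{growth}
We have $\limsup_{n\to\infty}|a_n-\dim J_n(2)|^{1/n}\geq 2$.
\end{thm}

\begin{proof}
Suppose not. By (\ref{hilbert}), there is a real number $R$ with $1/2<R<1/\sqrt2$ such that $A(z)=\sum_{n\geq1}a_nz^n$ extends holomorphically to the connected open set
$$\mathcal D=\{z\in\mathbb C\mid |z|<R,\ z\neq1/2\}.$$
The extension is real at real points. For $|z|<R$ and $j\geq2$, we have $|z^j|<R^2<1/2$, so $|A(z^j)|$ is bounded by a constant times $R^j$. Hence
$$S(z,\theta)=\sum_{j\geq1}\frac{2\cos j\theta}{j}\,A(z^j)$$
converges locally uniformly on $\mathcal D\times\mathbb R$, and
$$G(z)=\frac1{2\pi}\int_0^{2\pi}(1-\cos\theta)(1+2z+2\cos\theta)\,e^{-S(z,\theta)}\,d\theta$$
is holomorphic on $\mathcal D$.

For small $z$ and $t=e^{i\theta}$, the infinite product in (\ref{KMequation}) equals $e^{-S(z,\theta)}$, an even function of $\theta$. Moreover,
$$2z+(1-2z)\cos\theta-\cos2\theta=(1-\cos\theta)(1+2z+2\cos\theta).$$
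So the left side of (\ref{KMequation}) is the Taylor series of $G$ at $0$, and $G$ vanishes on all of $\mathcal D$.

Now take $z$ real with $1/2<z<R$. Then $S(z,\theta)$ is real and $1+2z+2\cos\theta>0$. Therefore $G(z)>0$, a contradiction.
\end{proof}

\end{document}
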